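\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Discretized geodesic flows with equal exponents]{Global rigidity of discretized geodesic flows with equal Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler and Xu showed that a volume-preserving diffeomorphism which is $C^2$-close to the time-1 map of a real hyperbolic geodesic flow, and has a single stable and a single unstable Lyapunov exponent, embeds in a smooth flow smoothly orbit equivalent to the geodesic flow. We prove a non-perturbative version. It applies to discretized geodesic flows of all closed negatively curved manifolds of dimension at least three, under an explicit pointwise pinching of the derivative. In odd dimensions fiber bunching is enough. In particular the theorem holds on a $C^1$-neighborhood. Some such hypothesis is necessary: the geodesic flow of any closed complex hyperbolic manifold can be deformed, through volume-preserving Anosov flows, to a flow with a single stable and a single unstable exponent.
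\end{abstract}
\maketitle

\section{Introduction}

In dimensions three and higher, constant negative curvature can be recognized from the way the geodesic flow distorts horospheres. By work of Sullivan \cite{Su}, Tukia \cite{Tu}, Kanai \cite{Ka}, and Besson, Courtois and Gallot \cite{BCG}, among others, a uniform bound on this distortion forces the curvature to be constant. Sadovskaya \cite{Sa} and Fang \cite{F07,F14} extended the dynamical part of this statement to volume-preserving Anosov flows. For $\frac14$-pinched metrics, Butler \cite{Bu} replaced the uniform bound by the equality of the unstable Lyapunov exponents of volume.

Butler and Xu \cite{BX} found that one need not even start from a flow. For a partially hyperbolic diffeomorphism $f$ preserving a smooth volume $m$, and for $*\in\{s,u\}$, put
\begin{align*}
\lambda^*_+(f)&=\lim_{n\to\infty}\frac1n\int\log\|Df^n|_{E^*}\|\,dm,\\
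\lambda^*_-(f)&=\lim_{n\to\infty}\frac1n\int\log\|(Df^n|_{E^*})^{-1}\|^{-1}\,dm .
\end{align*}
Let $\psi_t$ be the geodesic flow of a closed manifold $X$ of constant negative curvature, $\dim X\ge3$. Their main theorem says that if $f$ is sufficiently $C^2$-close to $\psi_1$ and
\begin{equation}\label{eq:equal}
\lambda^u_+(f)=\lambda^u_-(f),\qquad \lambda^s_+(f)=\lambda^s_-(f),
\end{equation}
then $f$ is the time-1 map of a smooth volume-preserving flow smoothly orbit equivalent to $\psi_t$. To our knowledge this has remained the strongest result of its kind for diffeomorphisms. For related results when $X$ is a surface, see \cite{AVW,BSYY}.

We remove both the closeness to $\psi_1$ and the assumption that $X$ has constant curvature. We say that $f$ is \emph{modeled on $X$} if, after a topological change of coordinates, it moves each point forward along its geodesic. It is \emph{pinched} if its logarithmic rates on $E^s,E^c,E^u$ are pointwise proportional to $-1,0,1$ up to an error of $1/100$. It is \emph{bunched} if it satisfies the much weaker fiber bunching inequalities, which correspond to $\frac14$-pinching of curvature and do not involve $E^c$. Precise definitions are in Section \ref{sec:statements}.

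\begin{theo}\label{thm:main}
Let $X$ be a closed negatively curved manifold with $\dim X\geq3$, and let $f$ be a $C^\infty$ volume-preserving partially hyperbolic diffeomorphism modeled on $X$. Suppose that $f$ is pinched, or that $\dim X$ is odd and $f$ is bunched. Then \eqref{eq:equal} holds if and only if $f$ is the time-1 map of a $C^\infty$ volume-preserving flow that is smoothly orbit equivalent to the geodesic flow of a closed manifold of constant negative curvature.
\end{theo}

\begin{cor}\label{cor:C1}
The theorem of Butler and Xu holds on a $C^1$-open neighborhood of $\psi_1$ in the space of $C^\infty$ volume-preserving diffeomorphisms, for every $\dim X\ge 3$.
\end{cor}

The statement one would most like is Theorem \ref{thm:main} with no assumption on the rates. That statement is false, even for flows.

\begin{theo}\label{thm:example}
Let $X$ be a closed complex hyperbolic manifold of complex dimension at least two. Its geodesic flow can be joined, by a path of real analytic volume-preserving Anosov flows, to a flow whose time-1 map $f$ satisfies \eqref{eq:equal}. This map is modeled on $X$, but it is not uniformly quasiconformal on $E^u$ or on $E^s$, and it is not the time-1 map of a flow as in Theorem \ref{thm:main}.
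\end{theo}

As in \cite{BX}, the invariance principle of Avila, Santamaria and Viana \cite{ASV} reduces Theorem \ref{thm:main} to an irreducibility property of the stable and unstable holonomies of $Df|_{E^u}$. Butler and Xu inherit this property from the frame flow of $X$ by continuity, and this is what confines their theorem to a $C^2$-neighborhood. For geodesic flows one can argue globally, by pushing an invariant subbundle to a foliation of the sphere at infinity \cite{Bu}. For a diffeomorphism the obstacle is the center holonomy, which is in general not differentiable and has no evident reason to respect the subbundle.

Our main new step overcomes this obstacle. We prove a Bianchi identity linking two H\"older functions: the slope of $E^c$, and the temporal function of the stable and unstable foliations. An invariant subbundle turns this identity into an overdetermined system. The temporal function has a pole at a point that we may choose freely, and an argument of Hartogs type then forces the center holonomy to respect the subbundle.

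Section \ref{sec:statements} contains the definitions and a one-sided version of Theorem \ref{thm:main}. Section \ref{sec:temporal} studies the temporal function. In Section \ref{sec:reduction} we show that equality of exponents gives either conformality or an invariant subbundle, and we exclude the subbundle when $\dim X$ is odd. Section \ref{sec:irreducible} excludes it when $f$ is pinched. Sections \ref{sec:regularity} and \ref{sec:proofs} pass from conformality to rigidity. Section \ref{sec:example} constructs the flow of Theorem \ref{thm:example}, and the construction can be read on its own.

\section{Statement of results}\label{sec:statements}

Throughout, $X$ is a closed connected manifold of negative sectional curvature and dimension $k+1\ge3$, with geodesic flow $\psi_t$. The map $f:M\to M$ is a $C^\infty$ partially hyperbolic diffeomorphism with splitting $TM=E^s\oplus E^c\oplus E^u$ and strong foliations $\W^s,\W^u$. It is \emph{dynamically coherent} if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\W^{cs}$ and $\W^{cu}$. These intersect in a center foliation $\W^c$.

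\begin{defi}
We say that $f$ is \emph{modeled on $X$} if it is dynamically coherent and some homeomorphism $M\to T^1X$ carries $\W^{cs},\W^{cu}$ to the weak stable and weak unstable foliations of $\psi_t$, and conjugates $f$ to a map $v\mapsto\psi_{\tau(v)}(v)$ with $\tau$ continuous and positive.
\end{defi}

In this case $\dim E^c=1$ and $\dim E^s=\dim E^u=k$. All $C^1$-small perturbations of $\psi_1$ are modeled on $X$, by \cite[Section 7]{HPS}. Martinchich \cite{Ma} showed that the same holds on the whole connected component of $\psi_1$ among partially hyperbolic diffeomorphisms with one-dimensional center.

Put $K^u(x,n)=\|Df^n|_{E^u_x}\|\,\|(Df^n|_{E^u_x})^{-1}\|$. We call $f$ \emph{uniformly $u$-quasiconformal} if $K^u$ is bounded.

\begin{defi}
We say that $f$ is \emph{$u$-bunched} if for some $n\geq1$ and all $x$,
\[
K^u(x,n)\,\max\bigl\{\|Df^n|_{E^s_x}\|,\ \|(Df^n|_{E^u_x})^{-1}\|\bigr\}<1,
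\]
and \emph{bunched} if $f$ and $f^{-1}$ are both $u$-bunched. We say that $f$ is \emph{pinched} if there are $n\ge1$, a Riemannian metric, and a continuous function $\chi>0$ such that
\[
\bigl|\log\|Df^n_xv\|-j\chi(x)\bigr|<\chi(x)/100
\]
for all unit vectors $v$ in $E^s_x$, $E^c_x$, $E^u_x$, with $j=-1,0,1$ respectively.
\end{defi}

Pinching implies bunching. Both conditions are $C^1$-open and invariant under smooth conjugacy. Since $\chi$ may vary, every time-1 map in the conclusion of Theorem \ref{thm:main} is pinched. The time-1 map of the geodesic flow of any metric with curvature in $(-4,-1]$ is bunched.

Each of the two equalities in \eqref{eq:equal} has strong consequences by itself.

\begin{theo}\label{thm:onesided}
Let $f$ be volume-preserving and modeled on $X$. Suppose that $f$ is pinched, or that $\dim X$ is odd and $f$ is $u$-bunched. If $\lambda^u_+(f)=\lambda^u_-(f)$, then $f$ is uniformly $u$-quasiconformal, $\W^{cs}$ is a $C^1$ foliation with a transverse M\"obius structure, and $X$ is homotopy equivalent to a closed real hyperbolic manifold.
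\end{theo}

We have not optimized the constant $1/100$. The flows of Theorem \ref{thm:example} are not constructed as geodesic flows of metrics on $X$, so they do not settle the question in \cite{Bu} of removing curvature pinching. We also leave the following open.

\begin{prob}
Is bunching enough in Theorem \ref{thm:main} when $\dim X$ is even? Is any assumption on the rates needed when $X$ is real hyperbolic?
\end{prob}

\section{Poles of the temporal function}\label{sec:temporal}

From here through Section \ref{sec:proofs}, $f$ is modeled on $X$. Let $\Gamma=\pi_1X$ and let $S\cong S^k$ be the sphere at infinity of $\tX$. Since $k\ge2$, the universal cover $\tM$ is identified with $T^1\tX$. We lift the foliations to $\tM$, and we lift $f$ to the map that moves points forward along geodesics, without changing notation.

Let $\xi,\eta:\tM\to S$ be the backward and forward endpoint maps. They are $f$-invariant and $\Gamma$-equivariant. The fibers of $\xi$ are the leaves of $\W^{cu}$, and those of $\eta$ are the leaves of $\W^{cs}$. We first recall a known fact (compare \cite{Ma}).

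\begin{lemma}\label{lem:product}
Inside a leaf of $\W^{cu}$ in $\tM$, each center leaf meets each unstable leaf in exactly one point. This point depends continuously on the data. The same holds for $\W^{cs}$ and $\W^s$. In particular $\eta:\W^u(x)\to S\setminus\{\xi(x)\}$ is a homeomorphism.
\end{lemma}

\begin{proof}
Let $C\subset\W^{cu}(x)$ be a center leaf. Backward asymptotic geodesics converge, so the leafwise distance from $f^{-n}x$ to $C$ tends to zero. Hence $\W^u_{loc}(f^{-n}x)$ meets $C$ for large $n$, and $\W^u(x)$ meets $f^nC=C$. The same $n$ works for nearby data, which gives continuity.

If there were two intersection points, their backward iterates would become arbitrarily close in an unstable leaf. Close points on a geodesic of $\tX$ are close along the geodesic, so this contradicts transversality. The last assertion follows from invariance of domain.
\end{proof}

Given a leaf $N$ of $\W^{cu}$, choose a center leaf $c:\R\to N$ parametrized by arc length. The \emph{height} of $p\in N$ is the number $s$ with $p\in\W^u(c(s))$. For $a\in N$ let $N_a=\xi^{-1}(\eta(a))$. By Lemma \ref{lem:product} the stable holonomy
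\[
h:N\setminus\W^c(a)\to N_a,\qquad h(p)=\W^s(p)\cap N_a,
\]
is well defined and continuous. The \emph{temporal function} $t_a(p)$ is the height of $h(p)$ in $N_a$.

\begin{lemma}\label{lem:pole}
We have $|t_a(p)|\to\infty$ as $p\to a$.
\end{lemma}

\begin{proof}
Put $\xi_0=\xi(a)$ and $\xi_1=\eta(a)$. Suppose that $p_n\to a$ and that the points $q_n=h(p_n)$ have bounded height. Let $y_n$ be the point where $\W^u(q_n)$ meets the center leaf from $\xi_1$ to $\xi_0$. Then $(y_n)$ is bounded.

Let $o_n\in\tX$ be the projection of $\xi_0$ to the geodesic from $\xi_1$ to $\eta(p_n)$. Since $\eta(p_n)\to\xi_1$, we have $o_n\to\xi_1$. Choose $m_n\in\mathbb Z$ so that the footpoint of $f^{m_n}q_n$ is at bounded distance from $o_n$. The group $\Gamma$ acts cocompactly on triples of distinct points of $S$. So the configurations $(\xi_0,\xi_1,\eta(p_n),f^{m_n}q_n)$ stay in a compact set modulo $\Gamma$.

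By Lemma \ref{lem:product}, the points $f^{m_n}p_n$ and $f^{m_n}y_n$ are continuous equivariant functions of this configuration. Their footpoints are therefore at bounded distance from $o_n$, and tend to $\xi_1$. The points $p_n$ are bounded and lie on geodesics issuing from $\xi_0$, so $m_n>0$ for large $n$. The points $y_n$ are bounded and lie on a geodesic ending at $\xi_0$, so $m_n<0$ for large $n$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:access}
Any two points of $\tM$ are joined by a path made of finitely many stable and unstable segments. In particular $f$ is accessible.
\end{cor}

\begin{proof}
The function $t_a$ is nonconstant on the connected set $\W^u(a)\setminus\{a\}$. So the accessibility class of $a$ contains all points of $N_a$ whose height lies in some open interval. It then contains the stable saturation of this set, which is open in $\tM$. The interior of a class is saturated by $\W^s$ and $\W^u$. Hence every class is open, and there is only one.
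\end{proof}

\section{Reductions of the unstable bundle}\label{sec:reduction}

\subsection{Linear holonomies}
Suppose that $f$ is $u$-bunched. Let $\pi_x$ be the projection onto $E^u_x$ along $E^{cs}_x$, and identify nearby tangent spaces using smooth charts. For $y\in\W^s(x)$ and $y\in\W^u(x)$ respectively, define maps $E^u_x\to E^u_y$ by
\begin{equation}\label{eq:hol}
H^s_{xy}=\lim_{n\to+\infty}(Df^n_y)^{-1}\pi_{f^ny}Df^n_x,\qquad
H^u_{xy}=\lim_{n\to-\infty}(Df^n_y)^{-1}\pi_{f^ny}Df^n_x .
\end{equation}
This is the usual construction \cite{ASV,KS}, and we recall why no H\"older exponent enters. Since $\pi$ commutes with $Df$, consecutive terms of either sequence differ by at most
\[
C\,\|(Df^n|_{E^u_y})^{-1}\|\,\|Df^n|_{E^u_x}\|\,d(f^nx,f^ny),
\]
which is exponentially small. So the limits exist, are continuous, commute with $Df$, and equal $\pi_y|_{E^u_x}+O(d(x,y))$ on local leaves. The same bound shows that the last two properties characterize them.

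The rule $H_{yz}H_{xy}=H_{xz}$ follows once we know that $\pi_z(1-\pi_y)\pi_x=O(d(x,y)+d(y,z))$. On an unstable leaf this holds because $E^u$ is smooth along it. On a stable leaf it holds because $E^{cs}$ is Lipschitz along it. Indeed, in an adapted metric the distances $\alpha_n$ between $E^{cs}_{f^ny}$ and $E^{cs}_{f^nz}$ satisfy $\alpha_n\le\kappa\alpha_{n+1}+Cd(y,z)$ with $\kappa<1$.

\begin{defi}
A \emph{reduction} is a continuous subbundle $\mathcal L\subset E^u$ over $\tM$ with $0<\dim\mathcal L<k$, together with a continuous conformal structure on $E^u/\mathcal L$, both invariant under $H^s$ and $H^u$.
\end{defi}

\subsection{The invariance principle}
The next proposition is a form of the continuous amenable reduction of Kalinin and Sadovskaya \cite{KS}. We derive it from two known results.

The first is the invariance principle \cite{ASV}. Consider a continuous linear cocycle over a $C^2$, volume-preserving, center bunched, accessible diffeomorphism. Suppose that it has continuous stable and unstable holonomies and equal extremal exponents. Then any invariant probability on its projectivization that projects to volume has a continuous disintegration, invariant under the cocycle and both holonomies. Center bunching is automatic when $\dim E^c=1$.

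The second is Furstenberg's lemma \cite[Section 3.2]{Z}. If a subgroup of $GL(V)$ preserves a probability on $\mathbb PV$, then either it is relatively compact modulo scalars, or a subgroup of finite index preserves a proper nonzero subspace.

\begin{prop}\label{prop:dichotomy}
Let $f$ be volume-preserving and $u$-bunched, with $\lambda^u_+(f)=\lambda^u_-(f)$. Then either $f$ is uniformly $u$-quasiconformal or there is a reduction.
\end{prop}

\begin{proof}
The bundle of complete flags of $E^u$ is a compact invariant subset of the projectivization of $\bigotimes_j\Lambda^jE^u$. The cocycle on this vector bundle has holonomies and a single exponent. Choose an invariant probability on the flag bundle that projects to $m$. By Corollary \ref{cor:access} and the invariance principle, we get a continuous family of probabilities $\mu_x$ on the flags of $E^u_x$, invariant under $Df$, $H^s$ and $H^u$.

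Identify one fiber with $\R^k$. Let $\mu$ be the measure there and $G\subset GL(k,\R)$ its stabilizer. Let $P_x$ be the set of isomorphisms $\R^k\to E^u_x$ taking $\mu$ to $\mu_x$. It is nonempty by accessibility. Thus $x\mapsto P_x$ is a section, with closed graph, of the frame bundle modulo $G$. By Baire's theorem the section is locally bounded on some nonempty open set. The largest such set is saturated by $\W^s$ and $\W^u$, by holonomy invariance, so it is $M$. Hence the section is continuous and $P$ is a principal $G$-bundle.

If $G$ is compact modulo scalars, then $Df|_{E^u}$ preserves a continuous conformal structure, and $f$ is uniformly $u$-quasiconformal. Otherwise Furstenberg's lemma shows that the identity component $G^0$ preserves a proper nonzero subspace. Let $L$ be a maximal one. A complete flag determines a line in $\R^k/L$, namely the image of its first member not contained in $L$. So $G^0$ preserves a probability on $\mathbb P(\R^k/L)$. It is connected and irreducible on $\R^k/L$, so by the same lemma it preserves a conformal structure there.

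Since $\tM$ is simply connected, a component of the lift of $P$ is a principal $G^0$-bundle. It is holonomy invariant by continuity, and it carries $L$ and the conformal structure on $\R^k/L$ to a reduction.
\end{proof}

In odd dimensions there is a topological obstruction, in the spirit of the work of Brin and Gromov on frame flows \cite{BG}.

\begin{prop}\label{prop:euler}
If $\dim X$ is odd, there is no reduction.
\end{prop}

\begin{proof}
Let $\exp^u$ be the exponential map of the unstable leaves. By Lemma \ref{lem:product}, the map $(x,v)\mapsto(x,\eta(\exp^u_xv))$ is a fiberwise homeomorphism from a neighborhood of the zero section of $E^u$ to a neighborhood of the graph of $\eta$. So it matches the Thom classes, and hence the Euler classes, of $E^u$ and $\eta^*TS^k$. The map $\eta:\tM\to S$ is a homotopy equivalence and $k$ is even, so this Euler class is nonzero.

Given a reduction, it would be the product of the Euler classes of the orientable bundles $\mathcal L$ and $E^u/\mathcal L$. These vanish, because $H^j(S^k)=0$ for $0<j<k$.
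\end{proof}

\section{Irreducibility of the holonomy}\label{sec:irreducible}

This section proves the following proposition, which does not use an invariant volume.

\begin{prop}\label{prop:irreducible}
If $f$ is pinched, there is no reduction.
\end{prop}

By Proposition \ref{prop:euler} we may assume $k\ge3$. Passing to an iterate does not change the holonomies, so we assume $n=1$ in the definition of pinching. We suppose throughout the section that a reduction exists.

\subsection{Adapted coordinates}
We use two standard consequences of pinching \cite{HPS,PSW}. Put $\theta=0.97$. First, since $0.01<0.99-1.01\,\theta$, the invariant bundles and the holonomy maps of $\W^s$ and $\W^u$ are $\theta$-H\"older. Second, $f$ is $50$-bunched in the sense of \cite[Section 2]{W}. So the leaves of $\W^{cu}$, $\W^{cs}$, $\W^c$ are uniformly $C^{50}$, and $E^u$ and $E^s$ are uniformly $C^{49}$ on the leaves of $\W^{cu}$ and $\W^{cs}$ respectively. We need far fewer derivatives. We call an object \emph{regular} if it is $C^{10}$ with locally uniform bounds.

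The linear holonomies are regular in the same directions. Connections on $E^u$ along $\W^u$ are the sections of an affine bundle modeled on $(E^u)^*\otimes\operatorname{End}E^u$. The map $f$ contracts its fibers by a factor at most $e^{-0.97\chi}$, while $f^{-1}$ expands the leaves of $\W^{cu}$ by at most $e^{0.01\chi}$. The $C^r$ section theorem \cite{HPS,PSW}, applied over the disjoint union of these leaves, gives an invariant connection $\nabla$ that is regular on them. By the characterization following \eqref{eq:hol}, its parallel transport along any unstable path is $H^u$. The same argument for $f^{-1}$ and the bundle $TM/E^{cs}\cong E^u$ shows that $H^s$ is regular on the leaves of $\W^{cs}$. Note that the isomorphism $TM/E^{cs}\cong E^u$ is regular along center leaves.

The connection $\nabla$ is flat. Its torsion is a bounded invariant section of the uniformly contracted bundle $\Lambda^2(E^u)^*\otimes E^u$, so it vanishes. The exponential map $\Phi_x$ of $\nabla$ satisfies $\Phi_x=f^n\circ\Phi_{f^{-n}x}\circ Df^{-n}$. It is therefore a diffeomorphism $E^u_x\to\W^u(x)$, and its derivative is $H^u$. These are Sadovskaya's charts \cite{Sa}.

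\begin{lemma}
The reduction is $C^{10}$ along each center leaf.
\end{lemma}

\begin{proof}
Over a center leaf $C$, the reduction is a continuous section of a $C^{10}$ fiber bundle. Join $x,y\in C$ by a path as in Corollary \ref{cor:access}. The holonomies along the path give a $C^{10}$ automorphism of this bundle. It preserves the graph of the section and takes the fiber over $x$ to the fiber over $y$.

A locally compact subset of a manifold that is homogeneous under ambient local $C^r$ diffeomorphisms is a $C^r$ submanifold \cite[Theorem B and its corollary]{W}. So the graph is a $C^{10}$ curve. Its projection to $C$ has nonzero derivative somewhere, and hence everywhere by homogeneity.
\end{proof}

Fix $L\subset\R^k$ with $\dim L=\dim\mathcal L$, and write a bar for classes modulo $L$. Let $G_L$ be the group of matrices that preserve $L$ and are conformal on $\R^k/L$. Let $\mathfrak g$ be its Lie algebra.

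In each leaf $N$ of $\W^{cu}$, choose $C^{10}$ frames $F(s):\R^k\to E^u_{c(s)}$ taking $L$ and the Euclidean conformal structure on $\R^k/L$ to the reduction. By Lemma \ref{lem:product},
\[
(z,s)\longmapsto\Phi_{c(s)}(F(s)z)
\]
is a regular diffeomorphism $\R^k\times\R\to N$. In these coordinates $s$ is the height, the unstable leaves are horizontal, and the reduction is constant. The bundle $E^c$ is spanned by a vector field $(e_N(z,s),1)$, where $e_N$ is locally $\theta$-H\"older.

Fix $N$ and $a\in N$. Write the stable holonomy into $N_a$ as $h=(v,t)$, so that $t=t_a$. Put
\[
e=e_N,\qquad b=e_{N_a}\circ h,\qquad H(p)=H^s_{p,h(p)}\in G_L .
\]
A dot denotes differentiation along the center leaves of $N$ with respect to height. The functions $z,v,t,H$ are regular along these leaves. Since $h$ takes center leaves to center leaves,
\begin{equation}\label{eq:dots}
\dot z=e,\qquad \dot v=\dot t\,b .
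\end{equation}

\subsection{Expansions of the stable holonomy}

\begin{lemma}\label{lem:four}
Let $y\in\W^s(x)$ be at bounded stable distance from $x$. Let $x'\in\W^u_{loc}(x)$ with $r=d(x,x')$ small, and let $y'=\W^s(x')\cap\W^{cu}(y)$. Then, in smooth charts at $x$ and $y$,
\[
|y'-y|=O(r^{0.92}),\qquad
\pi_y(y'-y)=H^s_{xy}\pi_x(x'-x)+O(r^{1.8}).
\]
\end{lemma}

\begin{proof}
Given the first estimate, changing charts or applying $f$ changes the second by $O(r^{1.84})$. So we may assume that the stable distance from $x$ to $y$ is below a small constant $r_0$.

Write $x_n=f^nx$, and similarly for the other points. Let $\rho_n$ be the unstable distance from $x_n$ to $x_n'$, and $\sigma_n$ the stable distance from $x_n$ to $y_n$. Let $n_*=O(|\log r|)$ be the last time at which $\rho_n\le r_0$. Put $S_n=\sum_{j<n}\chi(x_j)$ and $\Lambda_n=\|(Df^n|_{E^u_y})^{-1}\|$. If $r_0$ is small, then for $0\le n\le n_*$,
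\[
C^{-1}re^{0.99S_n}\le\rho_n\le Cre^{1.01S_n},\qquad \sigma_n,\Lambda_n\le Ce^{-0.99S_n}.
\]
In particular $e^{0.02S_n}\le Cr^{-0.021}$, and so
\begin{equation}\label{eq:products}
\rho_n\sigma_n\le Cr^{0.979},\qquad \rho_n\Lambda_n\le Cr^{0.979}.
\end{equation}

Work in exponential charts at $x_n$, and put $u_n=x_n'-x_n$ and $u_n'=y_n'-y_n$. The stable plaques through $x_n$ and $x_n'$ are $O(\rho_n^\theta)$ apart, so their slopes differ by $O(\rho_n^{\theta^2})$. Hence $\W^s_{loc}(x_n')$ passes within $O(\sigma_n\rho_n^{\theta^2})$ of the point $y_n+u_n$. In the same way $\W^u_{loc}(y_n)$ passes within $O(\rho_n\sigma_n^{\theta^2})$ of that point. Now $y_n'$ is the uniformly transverse intersection of $\W^s_{loc}(x_n')$ with $\W^{cu}_{loc}(y_n)$. Therefore
\begin{equation}\label{eq:second}
|u_n'-u_n|\le C(\rho_n\sigma_n)^{\theta^2}\le Cr^{0.92}.
\end{equation}
The case $n=0$ gives the first estimate.

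Let $R_n=\pi_{y_n}u_n'-H^s_{x_ny_n}\pi_{x_n}u_n\in E^u_{y_n}$, and let $Q(p,u)=f(p+u)-f(p)-Df_pu$. Then
\[
R_{n+1}-Df\,R_n=\pi_{y_{n+1}}Q(y_n,u_n')-H^s_{x_{n+1}y_{n+1}}\pi_{x_{n+1}}Q(x_n,u_n).
\]
We have $\|\pi_{y_n}-H^s_{x_ny_n}\pi_{x_n}\|\le C\sigma_n^\theta$ and $|Q(x_n,u_n)|\le C\rho_n^2$. Taylor's formula also gives
\[
|Q(y_n,u_n')-Q(x_n,u_n)|\le C\sigma_n\rho_n^2+C|u_n'-u_n|(|u_n|+|u_n'|).
\]
By \eqref{eq:products} and \eqref{eq:second}, it follows that $|R_{n+1}-Df\,R_n|\le C(\rho_nr^{0.92}+r^{1.84})$. Since $\rho_{n_*}$ is comparable to $r_0$, we also have $|R_{n_*}|\le C\rho_{n_*}r^{0.92}$. Pulling back to time zero,
\[
|R_0|\le C\sum_{n\le n_*}\Lambda_n(\rho_nr^{0.92}+r^{1.84})\le C|\log r|\,r^{1.84}.\qedhere
\]
\end{proof}

In the next lemma $p$ and $p'$ have the same height, lie in a fixed compact subset of $N\setminus\W^c(a)$, and are at small distance $r$. We write $\delta u=u(p')-u(p)$ for any function $u$, and we evaluate coefficients at $p$.

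\begin{lemma}\label{lem:expansions}
On horizontal slices, $v,t,e,b,H$ are $0.8$-H\"older and $\dot t,\dot H$ are $0.6$-H\"older. Moreover
\begin{align}
\delta v&=H\,\delta z+b\,\delta t+O(r^{1.8}),\label{eq:I}\\
\dot t\,\delta b&=H\,\delta e+\dot H\,\delta z+\dot b\,\delta t+O(r^{1.35}).\label{eq:II}
\end{align}
All constants are uniform on the compact set.
\end{lemma}

\begin{proof}
Formula \eqref{eq:I} is Lemma \ref{lem:four} in our coordinates. That lemma also gives $\delta v,\delta t=O(r^{0.92})$, and hence $\delta b=O(r^{0.89})$. Take a third point $p''$ in the slice, at distance $r$ from $p'$ in any direction. Comparing \eqref{eq:I} for the three pairs gives
\[
\delta H\,(z''-z')+\delta b\,(t(p'')-t(p'))=O(r^{1.8}),
\]
so $\delta H=O(r^{0.8})$.

Now move $p$ and $p'$ along their center leaves, changing both heights by $\sigma$, where $|\sigma|\le r^{0.2}$. Since $|\frac{d}{d\sigma}\delta z|\le C|\delta z|^{0.97}$, their distance remains $O(r)$. Suppose that a function of $\sigma$ has bounded fourth derivative and is $O(r^\gamma)$ on this interval, with $\gamma\ge0.8$. Taylor's formula on $|\sigma|\le r^{\gamma/4}$ shows that its derivative at $0$ is $O(r^{3\gamma/4})$.

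Applied to $\delta t$ and $\delta H$, this gives $\delta\dot t,\delta\dot H=O(r^{0.6})$. Applied to $\delta v-H\delta z-b\,\delta t$, together with \eqref{eq:dots}, it gives
\[
\delta(\dot t\,b)-b\,\delta\dot t-H\,\delta e-\dot H\,\delta z-\dot b\,\delta t=O(r^{1.35}).
\]
The first two terms sum to $\dot t(p')\,\delta b=\dot t\,\delta b+O(r^{1.4})$. This proves \eqref{eq:II}.
\end{proof}

\subsection{A Bianchi identity}
We want to take the exterior derivative of \eqref{eq:I}. We do this by mollification, as in the study of $C^{1,\alpha}$ isometric embeddings \cite{CDS}. Fix a horizontal slice $\R^k$. Let $u_\ep$ denote the convolution of $u$ with a smooth compactly supported kernel at scale $\ep$.

If $u$ is $\alpha$-H\"older, then $u-u_\ep=O(\ep^\alpha)$ and $du_\ep=O(\ep^{\alpha-1})$. The derivative of the kernel has mean zero, so
\begin{equation}\label{eq:mollify}
\delta u=\sum_jc_j\,\delta u_j+O(r^\gamma)\quad\Longrightarrow\quad
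du_\ep=\sum_jc_j\,d(u_j)_\ep+O(\ep^{\gamma-1}).
\end{equation}
Call a family $\omega_\ep$ of functions or forms \emph{negligible} on an open set $U$ if $\int\psi\,\omega_\ep\to0$, coefficient by coefficient, for every $\frac12$-H\"older function $\psi$ with compact support in $U$. Multiplication by a locally $\frac12$-H\"older function preserves this property.

\begin{lemma}\label{lem:bianchi}
Let $\Xi_\ep=\dot t\,H^{-1}dH_\ep-H^{-1}\dot H\,dt_\ep$. On the slice minus its point of $\W^c(a)$, the family
\begin{equation}\label{eq:bianchi}
de_\ep\wedge dt_\ep+\Xi_\ep\wedge dz
\end{equation}
is negligible. Up to an error tending to zero locally uniformly, $\Xi_\ep$ takes values in $\mathfrak g$.
\end{lemma}

\begin{proof}
Let $\beta_\ep=dv_\ep-H_\ep\,dz-b_\ep\,dt_\ep$. By \eqref{eq:I} and \eqref{eq:mollify}, $\beta_\ep=O(\ep^{0.6})$. Also
\[
-d\beta_\ep=dH_\ep\wedge dz+db_\ep\wedge dt_\ep=O(\ep^{-0.4}).
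\]
For a test function $\psi$, integration by parts gives
\[
\int\psi\,d\beta_\ep=\int(\psi-\psi_\ep)\,d\beta_\ep-\int d\psi_\ep\wedge\beta_\ep=O(\ep^{0.1}).
\]
So $d\beta_\ep$ is negligible, and hence so is $-\dot t\,H^{-1}d\beta_\ep$. Apply \eqref{eq:mollify} to \eqref{eq:II} and wedge with $dt_\ep=O(\ep^{-0.2})$. This gives
\[
\dot t\,H^{-1}db_\ep\wedge dt_\ep=de_\ep\wedge dt_\ep+H^{-1}\dot H\,dz\wedge dt_\ep+O(\ep^{0.15}),
\]
and the first assertion follows.

Since $H$ takes values in $G_L$, we have $H^{-1}\dot H\in\mathfrak g$ and $H^{-1}\delta H\in\mathfrak g+O(r^{1.6})$. Hence $H^{-1}dH_\ep$ takes values in $\mathfrak g$ up to $O(\ep^{0.6})$.
\end{proof}

\subsection{A lemma of Hartogs type}
Recall Young's theorem \cite{You}: if $u$ and $u'$ are H\"older functions on a compact interval whose exponents have sum greater than $1$, then $\int u\,du'$ exists and is bounded by a constant times the product of their H\"older norms.

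Let $D_1\in\R^k$ and $D_2\in\C^k$ be linearly independent over $\C$. View them as constant vector fields, and put $\{u,u'\}=D_1u\,D_2u'-D_2u\,D_1u'$. The use of compact support in the next proof is borrowed from Ehrenpreis's proof of the Hartogs theorem \cite{Eh}.

\begin{lemma}\label{lem:hartogs}
Let $E:\R^k\to\C$ be locally $0.8$-H\"older. Suppose that for every $a\in\R^k$ there is a locally $0.8$-H\"older real function $t_a$ on $\R^k\setminus\{a\}$ such that $|t_a|\to\infty$ at $a$ and $\{E_\ep,(t_a)_\ep\}$ is negligible on $\R^k\setminus\{a\}$. Then $E$ is constant on every line parallel to $D_1$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the vector space of compactly supported real $0.8$-H\"older functions $\phi$ for which $\{E_\ep,\phi_\ep\}$ is negligible on $\R^k$. For smooth $\Theta$, \eqref{eq:mollify} gives the chain rule
\[
d(\Theta\circ\phi)_\ep=\Theta'(\phi)\,d\phi_\ep+O(\ep^{0.6}).
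\]
Since $dE_\ep=O(\ep^{-0.2})$, the space $\mathcal A$ is closed under composition with smooth functions vanishing at $0$.

Let $B$ be a ball centered at $a$. Choose $\Theta\ge0$ equal to $0$ near $t_a(\partial B)$ and to $1$ near $\pm\infty$. By the chain rule, $\mathbf 1_B\cdot\Theta(t_a)$ belongs to $\mathcal A$, and it equals $1$ near $a$. Adding finitely many such functions and composing again, we obtain the following: \emph{for any compact set and any neighborhood of it, some $\phi\in\mathcal A$ equals $1$ on the set and is supported in the neighborhood.}

Choose linear coordinates $(z_1,w)$ with $D_1=\partial_1$. Let $\phi\in\mathcal A$, let $P$ be a complex polynomial, and put $F=P(E)$. By the chain rule $\{F_\ep,\phi_\ep\}$ is negligible. By Young's theorem, the functions $g_\ep(w)=\int F_\ep\,\partial_1\phi_\ep\,dz_1$ converge uniformly to
\[
g(w)=\int_{\R\times\{w\}}P(E)\,d\phi .
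\]
Integration by parts gives $D_2g_\ep=-\int\{F_\ep,\phi_\ep\}\,dz_1$, so $D_2g=0$ as a distribution. On functions of $w$, $D_2$ is a nonzero operator with constant coefficients. Since $g$ is continuous with compact support, the Fourier transform shows that $g\equiv0$.

Suppose that on one of these lines $E(\alpha)\neq E(\beta)$, with $\alpha<\beta$. For small $\rho$, the function $E$ maps $[\alpha-\rho,\alpha]$ and $[\beta,\beta+\rho]$ into the interiors of two disjoint closed discs. Take $\phi\in\mathcal A$ whose restriction to the line is $1$ on $[\alpha,\beta]$ and $0$ outside $(\alpha-\rho,\beta+\rho)$. Then
\[
\int_{\alpha-\rho}^{\alpha}P(E)\,d\phi+\int_\beta^{\beta+\rho}P(E)\,d\phi=0
\]
for every polynomial $P$. By Runge's theorem we can let $P$ tend to $1$ on the first disc and to $0$ on the second. Then $P(E)$ converges in H\"older norm on both intervals, and the left side tends to $1$. This is a contradiction.
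\end{proof}

\subsection{Invariance under center holonomy}

\begin{lemma}\label{lem:projectable}
In every leaf $N$, the function $\bar e(z,s)$ depends only on $(\bar z,s)$. It is locally Lipschitz in $\bar z$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
Let $D_1$ be any nonzero vector of $L$. We choose $D_2$ and a linear form $\ell$ on $\C^k$ that vanishes on $\mathfrak gD_1$ and $\mathfrak gD_2$.

If $L$ has codimension one, then $\dim L\ge2$ because $k\ge3$. Take $D_2\in L$ independent of $D_1$, and take $\ell$ with real kernel $L$.

Otherwise take $D_2=w_1+iw_2$, where $\bar w_1,\bar w_2$ are orthonormal in $\R^k/L$. Put $\ell(u)=\langle\bar u,\bar w_1+i\bar w_2\rangle$, with the inner product extended bilinearly. An element of $\mathfrak g$ acts on $\R^k/L$ as a scalar plus a skew-symmetric map, and $\bar w_1+i\bar w_2$ is a null vector. So $\ell$ has the required property.

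Evaluate \eqref{eq:bianchi} on $(D_1,D_2)$ and apply $\ell$. We find that $\{E_\ep,(t_a)_\ep\}$ is negligible, where $E=\ell\circ e$. The function $E$ does not depend on $a$, and $a$ can be any point of the slice. By Lemmas \ref{lem:pole} and \ref{lem:hartogs}, $E$ is constant in the direction $D_1$. The forms $\ell$ separate the points of $\R^k/L$, so the first assertion follows.

For the second, use linear coordinates $z=(z_1,w)$ with $\partial_1\in L$, and fix any point $a=(z_1^0,w^0,s^0)$. By Lemma \ref{lem:pole} there is a smooth function $\psi_1$, with compact support in $\R\setminus\{z_1^0\}$, such that
\[
J(w,s)=-\int\psi_1'(z_1)\,t(z_1,w,s)\,dz_1
\]
is nonzero at $(w^0,s^0)$, and hence near it. Evaluate \eqref{eq:bianchi} on $(\partial_1,\partial_j)$ and reduce modulo $L$. Since $\partial_1\bar e_\ep=0$ and $\mathfrak g\partial_1\subset L$, the family
\[
\partial_j\bar e_\ep\;\partial_1t_\ep-\overline{\Xi_\ep(\partial_1)\partial_j}
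\]
is negligible. Test it against $\psi_1(z_1)\psi_0(w)/J(w,s)$, where $\psi_0$ is smooth and supported near $w^0$.

We have $\int\psi_1\partial_1t_\ep\,dz_1=J+O(\ep^{0.8})$ and $\partial_j\bar e_\ep=O(\ep^{-0.2})$. So the first term tends to the distributional pairing $\langle\partial_j\bar e,\psi_0\rangle$. By Lemma \ref{lem:expansions} and Young's theorem, $\int\psi_1\,\Xi_\ep(\partial_1)\,dz_1$ is bounded uniformly in $\ep,w,s$. Hence $|\langle\partial_j\bar e,\psi_0\rangle|\le C\|\psi_0\|_{L^1}$, which is the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irreducible}]
Apply Lemma \ref{lem:projectable} to $N_a$. The equation $d\bar v/dt=\bar e_{N_a}(\bar v,t)$ has unique solutions. They are the projections of the center leaves, so they exist for all $t$. Let $\Pi(\bar v,t)$ be the value at height $0$ of the solution through $(\bar v,t)$. This function is locally Lipschitz.

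Identify $\W^u(a)$ with $\R^k$. For $z\ne a$, let $\kappa(z)\in\R^k$ be the point of height $0$ in $N_a$ with the same forward endpoint as $z$. Thus $\overline{\kappa(z)}=\Pi(\bar v(z),t(z))$. By Lemma \ref{lem:product}, $\kappa$ is a homeomorphism from $\R^k\setminus\{a\}$ onto $\R^k\setminus\{a'\}$, where $\eta(a')=\xi(a)$. Moreover $\kappa(z)\to a'$ as $z\to\infty$.

Suppose that $\delta z\in L$. By \eqref{eq:I}, $\delta\bar v=\bar b\,\delta t+O(r^{1.8})$. Over the same change of height, the solution through $(\bar v,t)$ changes by $\bar b\,\delta t+O(|\delta t|^2)$. Hence $\delta\bar\kappa=O(r^{1.6})$. So $\bar\kappa$ is constant on each line parallel to a vector of $L$ that misses $a$. Going to infinity along the line shows that the constant is $\overline{a'}$. Thus $\kappa$ maps a nonempty open set into the proper affine subspace $a'+L$, which is impossible.
\end{proof}

\section{Regularity of the endpoint maps}\label{sec:regularity}

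The classification in \cite{BX} of uniformly quasiconformal maps with noncompact center leaves is stated for perturbations of time-1 maps. We give a direct argument for our setting. Its first step is the quasiconformality of center-stable holonomy, which is due to Butler and Xu \cite[Section 3]{BX}.

\begin{prop}\label{prop:mobius}
Let $f$ be volume-preserving, modeled on $X$, and uniformly $u$-quasiconformal. Then $S$ can be identified with the round sphere so that $\Gamma$ acts as a cocompact lattice of M\"obius transformations, and $\eta:\tM\to S$ is a $C^1$ submersion that is locally uniformly $C^\infty$ along $\W^u$.
\end{prop}

\begin{proof}
By \cite[Proposition 4.1]{Sa} there are diffeomorphisms $\Phi_x:E^u_x\to\W^u(x)$, tangent to the identity at $0$ and continuous in $x$ in the $C^\infty$ topology, with $f\circ\Phi_x=\Phi_{fx}\circ Df$. Their transition maps within a leaf are affine with linear part $H^u$ \cite[Section 3]{BX}. By \eqref{eq:hol} these have uniformly bounded dilatation. Put $\Psi_x=\eta\circ\Phi_x$ and $\kappa_{xy}=\Psi_y^{-1}\circ\Psi_x$.

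We claim that the maps $\kappa_{xy}$ are uniformly quasiconformal. After moving $x$ and $y$ in their unstable leaves, it suffices to bound the linear dilatation at $0$ when $\eta(x)=\eta(y)$. Choose $j$ so that $\W^s(f^jy)$ meets the center segment $[x,fx]$. Since $\eta\circ f=\eta$,
\[
\kappa_{xy}=(Df^{n+j}_y)^{-1}\circ\kappa_{f^nx,\,f^{n+j}y}\circ Df^n_x .
\]
For large $n$, the point $f^{n+j}y$ is within stable distance $1$ of $[f^nx,f^{n+1}x]$. Such pairs form a compact set modulo $\Gamma$. So the middle map sends a fixed small annulus about $0$ into another fixed annulus. For each sufficiently small sphere about $0$, some $Df^n_x$ with $n$ large sends it into the first annulus. Since $K^u$ is bounded, the claim follows.

For $\gamma\in\Gamma$ we have $\gamma\circ\Psi_x=\Psi_{\gamma x}\circ D\gamma$. Thus, in any one of the charts, $\Gamma$ is a uniformly quasiconformal group of $S^k$. It acts properly discontinuously and cocompactly on distinct triples. Since $k\geq 2$, such a group is quasiconformally conjugate to a M\"obius group \cite{Su,Tu}, necessarily a cocompact lattice. This gives the round structure on $S$, and each $\Psi_x$ is quasiconformal for it.

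Pull the round conformal structure back to the unstable leaves by $\eta$. The result is a measurable conformal structure on $E^u$, invariant under $f$ and $\Gamma$. It is defined almost everywhere on each unstable leaf, and so $m$-almost everywhere. For a fiber bunched H\"older cocycle over an accessible, center bunched, volume-preserving diffeomorphism, a measurable invariant conformal structure agrees almost everywhere with a continuous one \cite[Theorem 3.1]{KS}. This applies here, since $K^u$ is bounded. By \eqref{eq:hol} the continuous structure is $H^u$-invariant, so its pullback by $\Phi_x$ is constant on $E^u_x$.

By absolute continuity of $\W^u$, for almost every $x$ the map $\Psi_x$ is a $1$-quasiconformal map of a Euclidean space onto a punctured sphere. Hence it is M\"obius. By continuity this holds for all $x$, and $\Psi_x$ varies continuously in the $C^\infty$ topology. Finally, $\eta$ is constant along $\W^{cs}$. It has continuous derivatives along two transverse foliations, so it is $C^1$, and it is a submersion.
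\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:onesided}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Propositions \ref{prop:dichotomy}, \ref{prop:euler} and \ref{prop:irreducible} show that $f$ is uniformly $u$-quasiconformal. Now apply Proposition \ref{prop:mobius}. The leaves of $\W^{cs}$ are the fibers of $\eta$. The aspherical manifold $X$ is homotopy equivalent to $\mathbb H^{k+1}/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f$ is the time-1 map of a flow as in the statement. The orbit equivalence provides continuous invariant conformal structures on $E^{cu}/E^c$ and $E^{cs}/E^c$, so \eqref{eq:equal} holds.

Conversely, assume \eqref{eq:equal}. The map $f^{-1}$ is also modeled on $X$, by means of the flip $v\mapsto-v$. Theorem \ref{thm:onesided} and Proposition \ref{prop:mobius} therefore apply to both $f$ and $f^{-1}$. The two round structures on $S$ agree by Mostow rigidity \cite{Mo}. So $(\xi,\eta)$ is a $C^1$ submersion from $\tM$ to the space $\mathcal G$ of oriented geodesics of $\mathbb H^{k+1}$, whose fibers are the center leaves.

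Let $\omega$ be the isometry-invariant volume form on $\mathcal G$, and regard $m$ as a volume form on $M$. Define a vector field $Z$ by
\[
\iota_Zm=\pm(\xi,\eta)^*\omega ,
\]
with the sign chosen so that $Z$ points forward. It is continuous, spans $E^c$, and is invariant under $\Gamma$ and $f$. So $Df|_{E^c}$ is an isometry for a continuous norm. It follows that the leaves of $\W^{cs}$ and $\W^{cu}$ are uniformly $C^\infty$ \cite{HPS}.

By Journ\'e's lemma \cite{J}, a function that is uniformly smooth along two transverse foliations with uniformly smooth leaves is smooth. Hence $\xi$, $\eta$ and $Z$ are $C^\infty$. The flow $\varphi_t$ of $Z$ preserves $m$, because $\iota_Zm$ is closed.

On $\tM$ we have $f(x)=\varphi_{T(x)}(x)$ for a unique function $T$, which is positive, continuous and $\Gamma$-invariant. Since $f$ commutes with $\varphi_t$, the function $T$ is constant on orbits. Some orbit is dense in $M$, so $T$ is constant. After rescaling $Z$ we have $f=\varphi_1$.

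It remains to construct the orbit equivalence, by a standard averaging argument. Let $\psi^0_t$ be the geodesic flow of $\mathbb H^{k+1}$. It makes $T^1\mathbb H^{k+1}\to\mathcal G$ a principal $\R$-bundle. A partition of unity gives a smooth equivariant lift $g_0:\tM\to T^1\mathbb H^{k+1}$ of $(\xi,\eta)$. Write $g_0(\varphi_tx)=\psi^0_{c(x,t)}g_0(x)$. The map $g_0$ is a quasi-isometry inducing the identity on $S$, so $c(\cdot,R)>0$ for large $R$. Put
\[
g(x)=\psi^0_{u(x)}g_0(x),\qquad u(x)=\frac1R\int_0^Rc(x,t)\,dt .
\]
Along orbits, $g$ has derivative $c(x,R)/R>0$. It is therefore an equivariant diffeomorphism taking orbits to orbits, and it descends to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1}]
If $X$ has constant curvature, then every map sufficiently $C^1$-close to $\psi_1$ is pinched and modeled on $X$. By Mostow rigidity the manifold given by Theorem \ref{thm:main} is homothetic to $X$.
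\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We change the metric along the complex geodesics of $X$ and follow the geodesics of the new leafwise metric. Concentrating the curvature lowers the exponent tangent to the leaves, in the spirit of the flexibility results for surfaces in \cite{EK}. The transverse exponent stays bounded below, so the two must cross.

\subsection{A family of Anosov flows}
Let $n\ge2$ be the complex dimension of $X$, normalized so that complex geodesics have curvature $-1$. Write $M=T^1X=\Gamma\backslash SU(n,1)/M_0$, where $M_0$ is the compact stabilizer of a unit vector. The subgroup $SU(1,1)\cong SL(2,\R)$ commutes with $M_0$. It therefore acts on $M$ on the right, preserving the Liouville probability $m_0$. Its orbits are the unit tangent bundles of complex geodesics, and they form a foliation $\mathcal F$.

The complement of $\mathfrak{su}(1,1)\oplus\mathfrak m_0$ in $\mathfrak{su}(n,1)$ is $\C^2\otimes_\C\C^{n-1}\cong\R^2\otimes_\R\C^{n-1}$. Hence $TM/T\mathcal F\cong\R^2\otimes\mathcal V$ for a Euclidean bundle $\mathcal V$ of rank $2n-2$. An element $g\in SL(2,\R)$ acts on this bundle as $g^{-1}$ tensored with an isometry.

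The cotangent bundle of $X$ is ample, so $X$ carries a nonzero holomorphic symmetric differential $\sigma$ of some degree $d\geq1$. Scale it so that $|\sigma|\le1$ on $M$. For $0<\ep\le1$ put
\[
u=u_\ep=\bigl(\ep+(1-\ep)|\sigma|^2\bigr)^{1/(2d)},\qquad\text{so that}\quad|\sigma|^{1/d}\le u\le1 .
\]
This function is invariant under $v\mapsto e^{i\vartheta}v$. Multiplying the hyperbolic metric by $u^2$ thus defines a metric $g_\ep$ on each complex geodesic.

In a holomorphic coordinate, write the hyperbolic metric as $e^{2\phi}|dz|^2$ and $\sigma$ as $q(z)\,dz^d$. Then
\[
g_\ep=\bigl(\ep e^{2d\phi}+(1-\ep)|q|^2\bigr)^{1/d}|dz|^2 .
\]
The function $\phi$ is strictly subharmonic and $q$ is holomorphic, so the logarithm of this factor is strictly subharmonic. Hence the curvature $K=K_\ep$ is a negative continuous function on $M$. As $\ep\to0$, the metrics converge smoothly to a flat metric on compact subsets of $\{\sigma\ne0\}$.

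Let $\varphi^\ep_t$ be the leafwise geodesic flow of $g_\ep$, transported to $M$ by rescaling vectors. Its generator $Y$ is real analytic and tangent to $\mathcal F$. For $\ep=1$ it is the geodesic flow of $X$. On each leaf, $Y$ preserves $u^2$ times Haar measure. The generators of the $SL(2,\R)$-action preserve both Haar measure and $m_0$, so leafwise and global divergences agree. Hence $\varphi^\ep_t$ preserves the probability $m_\ep$ proportional to $u^2m_0$.

On $T\mathcal F/\R Y$ the flow is uniformly hyperbolic, since $K<0$. Its positive exponent there is
\[
\alpha(\ep)=\int U\,dm_\ep ,
\]
where $U$ is the positive continuous solution of the Riccati equation $YU+U^2+K=0$.

Write $\varphi^\ep_t(x)=x\cdot g(x,t)$, where $g(x,t)\in SL(2,\R)$ is the cocycle obtained by integrating $Y$. Then $2\log\|g(x,t)\|$ is the hyperbolic distance between the ends of a $g_\ep$-geodesic of length $|t|$ in a complex geodesic of $\tX$. This geodesic is minimizing and $u\le1$, so
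\[
\|g(x,t)\|\ge e^{|t|/2}.
\]
An $SL(2,\R)$-cocycle with uniform exponential growth is uniformly hyperbolic \cite{Yoc}. So the flow is uniformly hyperbolic on $TM/T\mathcal F$. Its exponents there are $\pm\beta(\ep)$, each of multiplicity $2n-2$, with $\beta(\ep)\ge\frac12$.

The flow is hyperbolic on an invariant subbundle of $TM/\R Y$ and on the quotient. It is therefore Anosov, and $m_\ep$ is ergodic. Its unstable exponents are $\alpha(\ep)$ and $\beta(\ep)$, and its stable exponents are their negatives. Both functions are continuous on $(0,1]$, since they are exponents of uniformly hyperbolic two-dimensional cocycles and $m_\ep$ is continuous in $\ep$. Finally, $\alpha(1)=1$ and $\beta(1)=\frac12$.

\subsection{The exponents cross}

\begin{lemma}\label{lem:alpha}
We have $\alpha(\ep)\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Constants $C$ are independent of $\ep$. Note that $\int u^2dm_0\ge\int|\sigma|^{2/d}dm_0>0$. Let $\nabla$ and $\Delta$ be the leafwise hyperbolic gradient and Laplacian. The operator $\Delta$ is a sum of squares of $m_0$-preserving vector fields, so we may integrate by parts. We have $-Ku^2=1+\Delta\log u$. Integrating the Riccati equation gives
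\begin{equation}\label{eq:L2}
\int U^2dm_\ep=-\int K\,dm_\ep=\Bigl(\int u^2dm_0\Bigr)^{-1}\le C .
\end{equation}
Multiplying $\Delta\log u\ge-1$ by $u^2$ and integrating gives $2\int|\nabla u|^2dm_0\le1$. Since $|Y\log u|\le u^{-2}|\nabla u|$, it follows that $\int|Y\log u|\,dm_\ep\le C$.

Fix $T>0$ and $0<c<1$. The variation of $\log u$ along the orbit segment $\varphi^\ep_{[-T,0]}(x)$ has mean at most $CT$. Also $m_\ep\{u<c\}\le Cc^2$. So for $x$ outside a set of measure at most $Cc^2+CT/|\log c|$, the whole segment lies in $\{u\ge c^2\}$.

For small $\ep$, the set $\{u\ge c^2\}$ lies in a fixed compact subset of $\{\sigma\ne0\}$, and $|K|\le T^{-2}$ on it. Along such a segment $YU\le T^{-2}-U^2$, so $U(x)\le T^{-1}\coth1<2/T$. On the exceptional set we use \eqref{eq:L2} and the Cauchy--Schwarz inequality. This gives
\[
\limsup_{\ep\to0}\alpha(\ep)\le\frac2T+C\Bigl(c^2+\frac{T}{|\log c|}\Bigr)^{1/2}.
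\]
Let $c\to0$ and then $T\to\infty$.
\end{proof}

Since $\alpha(1)>\beta(1)$ and $\beta\ge\frac12$, Lemma \ref{lem:alpha} gives an $\ep\in(0,1)$ with $\alpha(\ep)=\beta(\ep)$. Then $f=\varphi^\ep_1$ satisfies \eqref{eq:equal}. By structural stability along the path of Anosov flows, $f$ is modeled on $X$.

By Mostow rigidity \cite{Mo}, the group $\pi_1M=\pi_1X$ is not isomorphic to a cocompact real hyperbolic lattice. So no flow on $M$ is orbit equivalent to a geodesic flow of constant negative curvature. For the same reason, Proposition \ref{prop:mobius} shows that neither $f$ nor $f^{-1}$ is uniformly $u$-quasiconformal. This completes the proof of Theorem \ref{thm:example}. \qed

\end{document}
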